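\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ors}{\mathrm{ors}}
\newcommand{\bits}{\{0,1\}}

\title{Communication Bounds for Interactive Itemset Frequency Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One party holds a database with $d$ binary attributes, another holds a load of itemset queries, and they want the average frequency of the queries to within $\pm\eps$. If only the database holder speaks, sending a sample of rows is known to be essentially optimal. We determine how much can be saved by interaction. For unrestricted itemsets this is the distributed estimation problem for set disjointness, which Gopalan, Meka, Raghavendra, Singhal and Wigderson left open between $\Omega(d/\sqrt{\eps})$ and $O(d/\eps)$. We prove that its complexity is $d\cdot\eps^{-1+o(1)}$ whenever $\log(1/\eps)=o(d)$. The $o(1)$ cannot be removed. As $\eps\to0$ with $1/\eps$ polynomial in $d$, the complexity is $\Theta(d/\eps)$ if $\eps d$ is bounded and $o(d/\eps)$ if $\eps d\to\infty$, and the saving is governed by the density of Ruzsa--Szemer\'edi graphs. For itemsets of size at most $k$ and high accuracy, we obtain the tight bound $\Theta(\sqrt{dk\log(2d/k)}/\eps)$, which is the square root of the size of a sample that answers all queries.
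\end{abstract}

\section{Introduction}
Let $\D\in(\bits^d)^n$ be a database with $n$ rows and $d$ attributes, or \emph{items}. The \emph{frequency} $f_T(\D)$ of an itemset $T\subseteq[d]$ is the fraction of rows that contain every item of $T$. Liberty, Mitzenmacher, Thaler and Ullman \cite{LMTU} asked whether any summary of $\D$ estimates these frequencies in less space than a uniform sample of rows, and showed that in the worst case the answer is essentially no. Error $\pm\eps$ costs about $d/\eps^2$ bits for one query, and about $dk\log(d/k)/\eps^2$ bits for all queries of size $k$ together.

A sketch is a single message, written without any knowledge of the queries. In this paper we let the two sides talk. Alice holds $\D$. Bob holds a \emph{query load}, that is, a distribution $\mu$ over itemsets. They exchange messages in any number of rounds in order to estimate
\[
f_\mu(\D)=\E_{T\sim\mu}\,f_T(\D).
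\]
A load concentrated on one itemset is an ordinary frequency query. A general load can be as rich as the database, so that neither party can afford to send its input.

Gopalan et al.\ \cite{GMRSW} recently found that interaction does beat sampling: $O(d/\eps)$ bits suffice. They asked for the true complexity, noting that the best lower bound was $\Omega(d/\sqrt\eps)$. Our main result is that their protocol is optimal up to a factor $\eps^{o(1)}$. It is optimal up to a constant factor when $d^{-O(1)}\le\eps\le1/d$. For larger $\eps$ we give an asymptotically better protocol, and we tie the remaining gap, from both sides, to the problem of Ruzsa and Szemer\'edi on induced matchings.

\subsection{Motivation}
\subsubsection{The Case Against Stopping at One Message}
Space lower bounds for sketches say little about systems in which information also flows back to the data. The hard queries of \cite{LMTU} illustrate this. Bob can name any one of them in $O(k\log d)$ bits, after which Alice simply reports the answer. To learn whether itemset frequencies are expensive to \emph{communicate}, and not only to store, one needs instances in which both sides have a great deal to say.

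\subsubsection{The Case for Query Loads}
The quantity $f_\mu(\D)$ arises in several settings.

\medskip\noindent\textbf{Join Size Estimation.} If $\mu$ is uniform on a list of itemsets, then $f_\mu(\D)$ is the selectivity of the set-containment join of that list with $\D$. The communication needed to estimate the sizes of such joins was studied by Van Gucht et al.\ \cite{VWWZ}.

\medskip\noindent\textbf{Set Disjointness.} A row contains $T$ exactly when the set of items missing from the row is disjoint from $T$. With no limit on $|T|$, our problem is therefore to estimate $\Pr[X\cap T=\emptyset]$ for independent random sets whose laws are held by different parties.

\medskip\noindent\textbf{Multi-Pass Streaming.} An algorithm that makes $p$ passes over a stream of rows and queries with $s$ bits of memory yields a protocol with $O(ps)$ bits, plus the answer. Our lower bounds thus limit every number of passes.

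\subsection{Other Prior Work}
The lower bounds of \cite{LMTU} hold up to an iterated logarithm, for polynomial $1/\eps$ and large enough $k$. Price \cite{Price} gave an optimal bound for the threshold version with constant $k$, and Chierichetti et al.\ \cite{CGKPTT} gave a short proof of a special case together with applications. Lang, Liberty and Shmakov \cite{LLS} adapt a sample to a query load. All of this work concerns a single message.

For constant $\eps$ our problem contains set disjointness, which needs $\Omega(d)$ bits \cite{KS,Raz,BJKS}. Estimating a sum of many independent instances is the theme of the Gap-Hamming lower bound \cite{CR,HLPS} and of the work of Woodruff and Zhang \cite{WZ}. Sawettamalya and Yu have studied composition theorems for general functions (see \cite{SY}). We need a bound of this kind for sums of disjointness instances (Lemma~\ref{lem:sums}). We prove it in full, but regard it as a tool and claim no priority for it.

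Ruzsa--Szemer\'edi graphs \cite{RS} have been used before in communication lower bounds, notably for matchings \cite{GKK}. Their ordered version was introduced by Behnezhad and Ghafari \cite{BG} to analyze a dynamic matching algorithm.

\paragraph{Related Work by Gopalan et al.\ \cite{GMRSW}.} This is the closest earlier work. It defines distributed estimation for an arbitrary function and gives the protocol that we call \textsc{debias}. It proves a matching lower bound for functions with exponentially small discrepancy, such as inner product modulo two. That method does not give a linear dependence on $d$ for disjointness, for which the authors derive $\Omega(d/\sqrt\eps)$ from \cite{VWWZ} and pose the problem solved here. They also prove an $\Omega(1/\eps^2)$ bound for a double-indexing function. The proof of Theorem~\ref{thm:high} builds on that example.

\subsection{Notation and Problem Statements}
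Logarithms are base two, and $\log^*$ is the iterated logarithm. Throughout, $1\le k\le d$ and $0<\eps\le1/10$, and constants hidden by asymptotic notation are absolute unless stated otherwise. We put
\[
V=k\log(2d/k).
\]
Then $k\le V\le2d$, and an itemset with at most $k$ items can be named in $O(V)$ bits.

\begin{definition}[Load-Frequency-Estimator protocols]
Alice receives a database $\D$ with $d$ columns and any number of rows. Bob receives a distribution $\mu$ over itemsets of size at most $k$. They may use public and private randomness. A protocol is \emph{valid} if, on every input, its transcript determines a number that lies within $\eps$ of $f_\mu(\D)$ with probability at least $2/3$. We write $C(d,k,\eps)$ for the least worst-case number of bits sent by a valid protocol.
\end{definition}

Transcripts include the public randomness. Taking the median of a constant number of runs makes the failure probability any desired constant. Note that $C(d,k,\eps)\ge1$ always.

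\begin{definition}[Ruzsa--Szemer\'edi graphs]
A matching in a bipartite graph is \emph{induced} if the graph has no other edge between its endpoints. An \emph{$(m,\rho)$-RS graph} has $m$ vertices on each side and $\rho m^2$ edges, partitioned into $m$ induced matchings, some of which may be empty.

For $0<\sigma\le1/2$, let $\ors(m,\sigma)\cdot m^2$ be the largest number of edges in a graph on the same vertices that is a disjoint union of matchings $M_1,M_2,\dots$ of size $\lceil\sigma m\rceil$, in which each $M_s$ is induced in $M_s\cup M_{s+1}\cup\cdots$.
\end{definition}

\subsection{Techniques}
Suppose that Alice has $m\approx1/\eps$ rows and Bob has $m$ queries. If the $m^2$ containment bits are independent, their average fluctuates by about $\eps$. We would like to plant a separate disjointness instance in each pair, large enough that every row and query carries $\Omega(d)$ relevant bits. The obstacle is interference. Each item must serve about $m$ pairs, but an item that is missing from some rows and present in some queries spoils \emph{every} pair formed from them.

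Induced matchings remove the interference. We switch off all pairs outside an RS graph, and give each matching its own block of items. The extra pairs that a block spoils are then already switched off. Behrend's construction makes the graph dense enough to lose only a factor $\eps^{o(1)}$.

When $m>d$ there are too few items for this. We then let each pair read one bit from the row and one from the query, and multiply by an entry of a Hadamard matrix that is encoded in a few address items. This embeds the estimation of one long inner product.

Our protocols show that interference is a real obstacle. After grouping rows and queries by a few items, we find that for most pairs of groups every item is rare on at least one side. Rare items can be compressed, and the exceptional pairs contribute little variance. The grouping argument is modeled on the regularity proof of the Ruzsa--Szemer\'edi theorem.

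\section{Na\"ive Upper Bounds}
Let $P$ be the law of a random row of $\D$, and let $F(x,T)=1$ if $x$ contains $T$ and $0$ otherwise. We extend any function of pairs bilinearly to signed measures, so that $f_\mu(\D)=F(P,\mu)$.

\begin{definition}[\textsc{send-queries}]
Bob sends $O(1/\eps^2)$ samples from $\mu$, and Alice announces their average frequency.
\end{definition}

\begin{definition}[\textsc{debias} \cite{GMRSW}]
Alice sends $m$ samples from $P$ and Bob sends $m'$ samples from $\mu$. Let $P'$ and $\mu'$ be the empirical distributions. Alice announces $F(P,\mu')$ and Bob announces $F(P',\mu)$, each to precision $\eps/100$. The output is $F(P,\mu')+F(P',\mu)-F(P',\mu')$.
\end{definition}

Apart from rounding, the error of \textsc{debias} is $F(P-P',\mu-\mu')$ in absolute value.

\begin{lemma}[\cite{GMRSW}]\label{lem:debias}
For every real function $F$ of pairs, $\E\big[F(P-P',\mu-\mu')^2\big]\le\E_{P\times\mu}[F^2]/(mm')$.
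\end{lemma}
\begin{proof}
The quantity being squared is the average, over all $mm'$ pairs of samples, of
\[
F^\circ(x,T)=F(x,T)-F(P,T)-F(x,\mu)+F(P,\mu).
\]
This function has mean zero in each argument, so the terms are uncorrelated. It is an orthogonal projection of $F$, so its second moment is at most that of $F$.
\end{proof}

\begin{theorem}\label{thm:naive}
$C(d,k,\eps)=O\big(\min\{V/\eps^2,\ \sqrt{dV}/\eps\}\big)$.
\end{theorem}
\begin{proof}
If $\eps>\sqrt{V/d}$, use \textsc{send-queries}. Otherwise use \textsc{debias} with $m=\lceil10\sqrt{V/d}/\eps\rceil$ and $m'=\lceil10\sqrt{d/V}/\eps\rceil$. Chebyshev's inequality gives validity in both cases.
\end{proof}

\section{Lower Bounds}
\subsection{Overview of the Bounds}

\paragraph{Resolving the complexity at high accuracy.}
\begin{theorem}\label{thm:high}
Let $c\ge1$ be an integer, and suppose that $k\ge2c+2$ and $\eps\ge(8c/d)^c$. Then
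\[
C(d,k,\eps)=\Omega\big(4^{-c}\min\{1/\eps^2,\ \sqrt{dV}/\eps\}\big).
\]
\end{theorem}

Suppose that $1/\eps$ is at most a fixed polynomial in $d$ and that $k$ exceeds a corresponding constant, as in \cite{LMTU}. For $\eps\le1/\sqrt{dV}$, Theorems \ref{thm:naive} and \ref{thm:high} then give $C(d,k,\eps)=\Theta(\sqrt{dV}/\eps)$, with constants depending on the polynomial. This is the square root of the $dV/\eps^2$ bits in a sample that answers all queries.

\paragraph{Essentially resolving the complexity at low accuracy.}
\begin{theorem}\label{thm:low}
If $k\ge6$ and $\eps\ge1/d$, then
\[
C(d,k,\eps)\ge2^{-O(\sqrt{\log(1/\eps)})}\cdot\min\{k/\eps^2,\ \sqrt{dk}/\eps\}.
\]
\end{theorem}

This matches Theorem~\ref{thm:naive} up to the factor $2^{O(\sqrt{\log(1/\eps)})}\log(2d/k)$.

\paragraph{Some loss is necessary.}
One might expect the first factor in Theorem~\ref{thm:low} to be an artifact. It cannot be replaced by a constant.

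\begin{theorem}\label{thm:better}
$\displaystyle C(d,d,\eps)=O\Big(\frac{d}{\eps\,(\log^*(1/\eps))^{1/7}}+\frac1{\eps^2}\Big)$.
\end{theorem}

\begin{corollary}[Set disjointness]\label{cor:main}
Let $\eps\to0$.
\begin{enumerate}
\item[(a)] If $\log(1/\eps)=o(d)$, then $C(d,d,\eps)=d\cdot\eps^{-1+o(1)}$.
\item[(b)] If $\eps\ge d^{-O(1)}$ and $\eps d=O(1)$, then $C(d,d,\eps)=\Theta(d/\eps)$.
\item[(c)] If $\eps d\to\infty$, then $C(d,d,\eps)=o(d/\eps)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $V=d$, so Theorem~\ref{thm:naive} gives $O(d/\eps)$. Part (b) follows from Theorem~\ref{thm:high} with constant $c$, and part (c) from Theorem~\ref{thm:better}. For (a), use Theorem~\ref{thm:low} when $\eps\ge1/d$. Otherwise put $\ell=\log(1/\eps)$ and $c=\lceil\ell/\log(d/16\ell)\rceil$. Then $c=o(\ell)$ and eventually $(d/8c)^c\ge(d/16\ell)^c\ge1/\eps$, so Theorem~\ref{thm:high} applies.
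\end{proof}

\paragraph{The remaining gap is a question about induced matchings.}
Lemma~\ref{lem:rs} below shows that an $(m,\rho)$-RS graph forces
\[
C(d,d,\eps)=\Omega(\rho^{3/2}d/\eps)\qquad\text{for }\eps=\sqrt\rho/(10m)\text{ and }d\ge8000m.
\]
Better protocols therefore give upper bounds on the density of RS graphs, for which only $\log^*$-type bounds are known to us \cite{RS,Fox}. In the other direction we have the following.

\begin{theorem}\label{thm:ors}
Let $\eps\le\sigma\le1/2$ and $m=\lceil100/(\eps\sqrt\sigma)\rceil$. Then
\[
C(d,d,\eps)=O\Big(\big(\sqrt\sigma\log(1/\sigma)+\sqrt{\ors(m,\sigma)}\big)\frac d\eps+\eps^{-5}\Big).
\]
\end{theorem}

Suppose that Behrend's construction is roughly optimal even for ordered graphs, in the sense that $\ors(m,\sigma)\le\sigma$ for some $\sigma=2^{-\Theta(\sqrt{\log(1/\eps)})}$. Then for $k=d\ge\eps^{-5}$, Theorem~\ref{thm:low} is tight up to the constant in the exponent.

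\subsection{Lower Bound Proofs for Sums of Independent Instances}
Both lower bounds are reductions from the following task. The pairs $(X_e,Y_e)$, $e\in[M]$, are drawn independently from a law $\nu$. Alice receives $X=(X_e)_e$, Bob receives $Y=(Y_e)_e$, and they must estimate $S=\sum_eg(X_e,Y_e)$. We use two cases.

\medskip\noindent\textbf{Signs.} $X_e$ and $Y_e$ are independent uniform signs, and $g(x,y)=xy$.

\medskip\noindent\textbf{Disjointness on $b$ items.} $X_e,Y_e\in\bits^b$ are viewed as sets, and $g$ is $1$ if they are disjoint and $0$ otherwise. Each coordinate is first drawn independently from the uniform law $\nu_0$ on $\{(0,0),(0,1),(1,0)\}$. Then, with probability $1/2$, one uniformly random coordinate is overwritten by $(1,1)$.

\begin{lemma}\label{lem:sums}
There is a constant $\beta>0$ with the following property. A protocol that estimates $S$ to within $\sqrt M/10$, with probability at least $1-\beta$ over the inputs and its coins, sends $\Omega(M)$ bits in the case of signs. It sends $\Omega(Mb)$ bits in the case of disjointness on $b\ge4000$ items.
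\end{lemma}

The \emph{information cost} of a protocol $\pi$ with transcript $\Pi$ is $\IC(\pi)=I(\Pi;X\mid Y)+I(\Pi;Y\mid X)$. It is at most twice the number of bits sent.

From a protocol $\pi$ for $M$ pairs we obtain a protocol $\pi_e$ for one pair, which is placed in position $e$. The parties draw $X_{<e}$ and $Y_{>e}$ publicly. Alice draws $X_{>e}$ and Bob draws $Y_{<e}$ privately from the conditional laws, and they run $\pi$. The transcript of $\pi_e$ is $W_e=(\Pi,X_{<e},Y_{>e})$. We use two standard facts, both proved in Appendix~\ref{app:info}.

\begin{fact}[\cite{BBCR}]\label{fact:sum}
$\sum_e\IC(\pi_e)\le\IC(\pi)$.
\end{fact}

\begin{fact}[after \cite{BJKS}]\label{fact:disj}
A protocol that decides one instance of disjointness on $b$ items, with error at most $1/4$ under the law above, has information cost greater than $b/200$.
\end{fact}

The next lemma shows that the errors on different instances cannot cancel.

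\begin{lemma}\label{lem:variance}
Let $\pi$ be deterministic, and let
\[
\Delta_e=\min_{A,B}\ \E\big[(g(X_e,Y_e)-A(W_e,X_e)-B(W_e,Y_e))^2\big],
\]
where $A$ and $B$ range over real functions. Then $\E[(S-\phi(\Pi))^2]\ge\sum_e\Delta_e$ for every function $\phi$.
\end{lemma}
\begin{proof}
Let $\xi_e$ be the residual $g-A-B$ at the minimum. It is a function of $(\Pi,X_{\le e},Y_{\ge e})$. Since it is the residual of an orthogonal projection,
\[
\E[\xi_e\mid W_e,X_e]=\E[\xi_e\mid W_e,Y_e]=0,\qquad\E[\xi_e\,g(X_e,Y_e)]=\E[\xi_e^2]=\Delta_e.
\]
The inputs with a given transcript form a rectangle. Hence, once $(\Pi,X_{<e},Y_{\ge e})$ is fixed, the joint law of $X_{\ge e}$ and $Y_{<e}$ factors, and $X_e$ is independent of $Y_{<e}$. It follows that
\[
\E[\xi_e\mid\Pi,X_{<e},Y]=0,\qquad\text{and symmetrically}\qquad\E[\xi_e\mid\Pi,X,Y_{>e}]=0.
\]
By the first identity, $\xi_e$ is orthogonal to $\phi(\Pi)$, and to $g(X_{e'},Y_{e'})$ and $\xi_{e'}$ for $e'<e$. By the second, it is orthogonal to $g(X_{e'},Y_{e'})$ for $e'>e$. For $\xi=\sum_e\xi_e$ we conclude that
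\[
\E[(S-\phi(\Pi))\,\xi]=\sum_e\Delta_e=\E[\xi^2].
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Fix the coins so that the protocol is deterministic, and let it send at most $\ell$ bits. We first bound its mean squared error.

In both cases $\E(S-\E S)^4\le3M^2$. Move the output to the nearest point of the interval $\E S\pm K\sqrt M$. Outside an event of probability $p\le\beta+3/K^4$, the error is still at most $\sqrt M/10$. On that event it is at most $K\sqrt M+|S-\E S|$. The mean squared error is thus at most
\[
M/100+2K^2pM+2\sqrt{3p}\,M.
\]
Choosing $K$ large and then $\beta$ small makes this less than $M/50$. So Lemma~\ref{lem:variance} gives $\sum_e\Delta_e<M/50$, while Fact~\ref{fact:sum} gives $\sum_e\IC(\pi_e)\le2\ell$.

\smallskip\noindent\emph{Signs.} Given $W_e$, the signs $X_e$ and $Y_e$ are independent. Let $\bar x$ and $\bar y$ be their conditional means. The residual is $(X_e-\bar x)(Y_e-\bar y)$, so by Pinsker's inequality
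\[
\Delta_e=\E[(1-\bar x^2)(1-\bar y^2)]\ge1-\E\bar x^2-\E\bar y^2\ge1-2\ln2\cdot\IC(\pi_e).
\]
Summing gives $M/50>M-3\ell$.

\smallskip\noindent\emph{Disjointness.} Extend $\pi_e$ as follows. Alice rounds $A(W_e,X_e)$ to a multiple of $1/8$ and sends it modulo $2$, using four bits. Bob adds $B(W_e,Y_e)$ and announces whether the sum is closer to $0$ or to $1$ modulo $2$. He is right whenever $|\xi_e|<7/16$, so he errs with probability at most $6\Delta_e$. The information cost grows by at most $10$.

If $\IC(\pi_e)\le b/400$, the new cost is at most $b/200$, and Fact~\ref{fact:disj} forces $\Delta_e>1/24$. If $\ell\le Mb/1600$, this applies to at least half of the indices $e$. Then $\sum_e\Delta_e>M/48$, a contradiction.
\end{proof}

\section{Lower Bound Proofs for Load-Frequency-Estimator Protocols}
\subsection{High Accuracy: Proof of Theorem~\ref{thm:high}}
We use the shattered set from \cite{LMTU}. Its construction is recalled in Appendix~\ref{app:comb}.

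\begin{fact}\label{fact:shatter}
For integers $k',q\ge1$ there are $k'q$ rows $z_1,z_2,\dots$ on $k'2^q$ items with the following property. For every $s\in\bits^{k'q}$, some itemset $T_s$ of size $k'$ is contained in exactly those $z_i$ with $s_i=1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The hypotheses imply $d>8c$. We divide the items into three parts.
\begin{itemize}
\item \emph{Selector items.} Apply Fact~\ref{fact:shatter} with $k'=\min\{k-c-1,\lfloor d/4\rfloor\}$ and $q=\lfloor\log(\lfloor d/2\rfloor/k')\rfloor\ge1$. This uses at most $d/2$ items. Since $k/8\le k'\le k$, it provides $a_0=k'q=\Omega(V)$ shattered rows.
\item \emph{Payload items.} There are $p_0=\lfloor d/4\rfloor$ of these.
\item \emph{Address items.} There are $c$ groups of $r$ items, where $r$ is the largest power of two with $r\le d/4c$. Thus $r^c>(d/8c)^c\ge1/\eps$.
\end{itemize}
Let $a\le a_0$ and $p\le p_0$, and let $L\le1/\eps$ be a power of two. Write $L=r_1\cdots r_c$ with powers of two $r_t\le r$, and identify $[L]$ with $\prod_t[r_t]$. Let $H_t$ be the symmetric Sylvester--Hadamard matrix of order $r_t$, and let $H=H_1\otimes\cdots\otimes H_c$. Put $N=apL$.

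\medskip\noindent\textbf{Definition of the database.} Given $u\in\{\pm1\}^{[a]\times[p]\times[L]}$, Alice creates one row for each $i\in[a]$, each $\lambda\in[L]$, and each choice of signs $\sigma_0,\dots,\sigma_c$ with product $1$. Its selector part is $z_i$. It contains payload item $j\in[p]$ if $\sigma_0u(i,j,\lambda)=1$. It contains item $w\in[r_t]$ of address group $t$ if $\sigma_tH_t(\lambda_t,w)=1$.

\medskip\noindent\textbf{Definition of the load.} Given $y\in[-1,1]^{[a]\times[p]\times[L]}$, Bob draws $j\in[p]$ and $\omega\in[L]$ uniformly. For $i\in[a]$ he sets $s_i=1$ with probability $(1+y(i,j,\omega))/2$, and the other $s_i$ are $0$. His query consists of $T_s$, payload item $j$, and item $\omega_t$ of each address group $t$. It has at most $k$ items.

\medskip\noindent\textbf{The frequency.} Given $(i,\lambda,j,\omega)$, the row contains the query with probability
\[
2^{-c-2}\big(1+u(i,j,\lambda)H(\lambda,\omega)\big)\big(1+y(i,j,\omega)\big).
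\]
Call the resulting average frequency $f(u,y)$. Let $G$ be the orthogonal $N\times N$ matrix that acts as $H/\sqrt L$ on each block $(i,j)$. Then
\begin{equation}\label{eq:alt}
f(u,y)-f(-u,y)-f(u,-y)+f(-u,-y)=\frac{\langle u,Gy\rangle}{2^c\,ap\,L^{3/2}}.
\end{equation}

\noindent\textbf{Estimating an inner product.} Let Alice and Bob hold independent uniform $u,v\in\{\pm1\}^N$. Bob computes $\hat y=Gv$ and truncates its entries to $[-\Lambda,\Lambda]$, obtaining $\tilde y$. He sets $y=\tilde y/\Lambda$. Each entry of $\hat y$ has fourth moment at most $3$, and $G\hat y=v$. Therefore
\[
\E\big(\langle u,v\rangle-\langle u,G\tilde y\rangle\big)^2=\E\|\hat y-\tilde y\|_2^2\le3N/\Lambda^2.
\]
For a large constant $\Lambda$, the two inner products differ by at most $\sqrt N/20$ except with probability $\beta/2$.

By \eqref{eq:alt}, a constant number of runs of a valid protocol give $\langle u,G\tilde y\rangle$ to within $4\eps\Lambda2^capL^{3/2}$, except with probability $\beta/2$. This error is at most $\sqrt N/20$ provided that
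\[
L\sqrt{ap}\le Q:=\frac1{80\Lambda2^c\eps}.
\]
Under this condition, Lemma~\ref{lem:sums} gives $C(d,k,\eps)=\Omega(apL)$.

\medskip\noindent\textbf{Choice of parameters.} If $Q<1$, the claimed bound is $O(1)$ and there is nothing to prove. If $1\le Q^2\le a_0p_0$, take $L=1$, $p=\min\{p_0,\lfloor Q^2\rfloor\}$ and $a=\lfloor Q^2/p\rfloor$. Then $N\ge Q^2/2$. Otherwise take $a=a_0$, $p=p_0$, and the largest power of two $L\le Q/\sqrt{a_0p_0}$. Then $N\ge Q\sqrt{a_0p_0}/2=\Omega(2^{-c}\sqrt{dV}/\eps)$.
\end{proof}

\subsection{Low Accuracy: Proof of Theorem~\ref{thm:low}}
The following lemma is the central reduction.

\begin{lemma}\label{lem:rs}
Suppose that an $(m,\rho)$-RS graph exists, and that the integers $t\ge1$ and $b\ge4000$ satisfy
\[
2mb\le k,\qquad2tmb\le d,\qquad m\sqrt t\le\frac{\sqrt\rho}{10\eps}.
\]
Then $C(d,k,\eps)=\Omega(\rho\,tm^2b)$.
\end{lemma}
\begin{proof}
Let the graph be $\Gamma\subseteq[m]\times[m]$, with matchings $M_1,\dots,M_m$. Alice and Bob hold an instance $(X_{\tau,e},Y_{\tau,e})$ of disjointness on $b$ items for each $\tau\in[t]$ and each edge $e\in\Gamma$. There are $M=\rho\,tm^2$ instances in all.

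We use $m$ \emph{guard} items, and a \emph{block} of $b$ items for each $(\tau,z)\in[t]\times[m]$. This is at most $d$ items. If $e\in M_z$, we regard $X_{\tau,e}$ and $Y_{\tau,e}$ as subsets of block $(\tau,z)$.

Alice's database has a row for each $i\in[m]$. Row $i$ contains guard item $j$ if and only if $(i,j)\in\Gamma$. It contains all block items except those in the sets $X_{\tau,e}$, for $\tau\in[t]$ and edges $e$ at $i$.

Bob's load is uniform over queries indexed by $(\tau,j)\in[t]\times[m]$. Query $(\tau,j)$ consists of guard item $j$ and the sets $Y_{\tau,e}$ for the edges $e$ at $j$. It has at most $1+mb\le k$ items.

If $(i,j)\notin\Gamma$, the guard ensures that row $i$ does not contain query $(\tau,j)$. Now let $e=(i,j)\in M_z$. An item of the query that is missing from the row must lie in a block $(\tau,z')$ such that $M_{z'}$ covers both $i$ and $j$. Since $M_{z'}$ is induced, it then contains $e$, and so $z'=z$. Thus row $i$ contains query $(\tau,j)$ exactly when $X_{\tau,e}\cap Y_{\tau,e}=\emptyset$.

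It follows that $f_\mu(\D)=S/(tm^2)$, where $S$ is the number of disjoint instances. A valid protocol estimates $S$ to within $\eps tm^2\le\sqrt M/10$. After reducing its failure probability to $\beta$, we apply Lemma~\ref{lem:sums}.
\end{proof}

\begin{fact}[\cite{Behrend,RS}]\label{fact:rs}
For every $m\ge1$ there is an $(m,\rho)$-RS graph with $\rho\ge2^{-O(\sqrt{\log m})}$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We may assume $d\ge256$, since otherwise the bound is $O(1)$. By Fact~\ref{fact:rs} there is a $\rho_0=2^{-\Theta(\sqrt{\log(1/\eps)})}$ such that RS graphs of density at least $\rho_0$ exist for all $m\le1/\eps$. Let $Q=\sqrt{\rho_0}/(10\eps)$.

If $Q<1$, then $\eps$ is bounded below by a constant, and we need only show $C(d,k,\eps)=\Omega(k)$. This is trivial for $k<8000$. Otherwise it is Lemma~\ref{lem:rs} with $m=t=\rho=1$ and $b=\lfloor k/2\rfloor$.

If $Q\ge1$, set
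\[
t=\min\{\lfloor d/k\rfloor,\lfloor Q^2\rfloor\},\qquad m=\lfloor Q/\sqrt t\rfloor,\qquad b=\lfloor k/2m\rfloor.
\]
The three inequalities of Lemma~\ref{lem:rs} hold. If $b\ge4000$, the lemma gives
\[
C(d,k,\eps)=\Omega(\rho_0\,tmk)=\Omega(\rho_0\,Qk\sqrt t)=\Omega\big(\rho_0^2\min\{\sqrt{dk}/\eps,\ k/\eps^2\}\big).
\]

It remains to treat $b<4000$, which means $k<8000m$. If $t=\lfloor Q^2\rfloor$, then $m=1$ and $k=O(1)$. If $t=\lfloor d/k\rfloor$, then $m\le Q\sqrt{2k/d}$, and so $\sqrt{dk}=O(1/\eps)$. In either case
\[
\min\{k/\eps^2,\ \sqrt{dk}/\eps\}=O\big(\min\{1/\eps^2,\ \sqrt{dV}/\eps\}\big).
\]
Theorem~\ref{thm:high} with $c=2$ finishes the proof. It applies because $\eps\ge1/d\ge(16/d)^2$.
\end{proof}

\section{Upper Bound Proofs}
In this section $k=d$. We represent a row by the set $X$ of its \emph{missing} items, so that $F(X,T)=1$ exactly when $X\cap T=\emptyset$.

In the \emph{$m$-set problem}, Alice has $X_1,\dots,X_m$ and Bob has $T_1,\dots,T_m$. They must estimate the average of $F_{ij}=F(X_i,T_j)$ to within $\eps/2$, with probability at least $0.9$. Both protocols use the next two lemmas.

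\begin{lemma}\label{lem:support}
For $m\ge100/\eps$, a protocol for the $m$-set problem yields a valid protocol with $O(d+d/(m\eps^2)+\log(1/\eps))$ additional bits.
\end{lemma}
\begin{proof}
Each party draws a large sample of size $m$ and an independent small sample of size $m'=\lceil10^4/(m\eps^2)\rceil$. Let $P_2,\mu_2$ be the empirical laws of the large samples, and $P_1,\mu_1$ those of the small ones. Only the small samples are sent. The output is
\[
F(P-P_2,\mu_1)+F(P_1,\mu-\mu_2)+F(P_2,\mu_2).
\]
Alice announces the first term and Bob the second, each to precision $\eps/8$. The third term is an instance of the $m$-set problem.

By bilinearity, $F(P,\mu)$ minus the displayed sum equals
\[
F(P-P_2,\mu-\mu_1)+F(P-P_1,\mu-\mu_2)-F(P-P_2,\mu-\mu_2).
\]
By Lemma~\ref{lem:debias}, this has $L_2$ norm at most $2/\sqrt{mm'}+1/m\le3\eps/100$. It therefore exceeds $\eps/4$ in absolute value with probability less than $0.02$.
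\end{proof}

\begin{lemma}\label{lem:sparse}
Suppose that both parties know a set $E$ of at most $\rho m^2$ pairs. Then they can estimate $m^{-2}\sum_{(i,j)\in E}F_{ij}$ to within $\eps/4$, with probability at least $0.95$, using $O(d+\sqrt\rho\,d/\eps+\log(1/\eps))$ bits.
\end{lemma}
\begin{proof}
Run \textsc{debias} on the function $F_{ij}\mathbf 1_E(i,j)$, whose second moment is at most $\rho$. Each side uses $O(1+\sqrt\rho/\eps)$ indices, drawn publicly, and sends the corresponding sets. Lemma~\ref{lem:debias} bounds the error.
\end{proof}

\subsection{Grouping by a Few Items: Proof of Theorem~\ref{thm:better}}
\begin{proof}
If $d<1/\eps$ or $\log^*(1/\eps)<32$, Theorem~\ref{thm:naive} suffices. Otherwise let
\[
R=\lfloor\log^*(1/\eps)/4\rfloor,\qquad\gamma=R^{-1/3}\le1/2,\qquad m=\lceil100/(\eps\sqrt\gamma)\rceil.
\]
Lemma~\ref{lem:support} reduces the task to the $m$-set problem at a cost of $O(\sqrt\gamma\,d/\eps)$ bits.

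\medskip\noindent\textbf{Cells.} The parties maintain a set $J$ of items, initially empty, and both know every $X_i\cap J$ and $T_j\cap J$. Each side's indices are grouped into \emph{cells} according to these intersections. An item outside $J$ is \emph{heavy} for a cell if it belongs to at least a $\gamma$ fraction of the cell's sets. A pair $(i,j)$ is
\begin{itemize}
\item \emph{dead} if $X_i\cap T_j\cap J\ne\emptyset$;
\item \emph{bad} if it is not dead and some item is heavy for both the cell of $i$ and the cell of $j$;
\item \emph{good} otherwise.
\end{itemize}
The type of a pair depends only on its two cells.

\medskip\noindent\textbf{Refinement.} The parties exchange the heavy items of all cells, and stop if at most $\gamma m^2$ pairs are bad. Otherwise, for each bad pair of cells, they add the least common heavy item to $J$. They exchange membership bits for the new items and repeat.

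Within each bad pair of cells, at least a $\gamma^2$ fraction of the pairs become dead. Each refinement therefore creates more than $\gamma^3m^2$ dead pairs, and there are at most $R$ refinements.

A refinement increases $|J|$ by at most $4^{|J|}$. Since $x+4^x\le2^{2^x}$ for $x\ge3$, the final $|J|$ is at most a tower of twos of height $2R+2$. By the choice of $R$, we get $2^{|J|}\le\log(1/\eps)$. This phase thus costs
\[
O\big(m|J|+Rd\log(1/\eps)\big)=O\big(1/\eps^2+\sqrt\gamma\,d/\eps\big).
\]

\noindent\textbf{Estimation.} Dead pairs contribute zero. Lemma~\ref{lem:sparse} handles the bad pairs with $O(\sqrt\gamma\,d/\eps)$ bits.

For the good pairs, call an element of $X_i\setminus J$ \emph{light} if it is not heavy for the cell of $i$, and likewise for $T_j$. Each party has at most $\gamma md$ light elements in total. It sends all of them as a sparse $m\times d$ matrix, using
\[
O(\gamma\log(1/\gamma)\,md)=O(\sqrt\gamma\log(1/\gamma)\,d/\eps)
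\]
bits. If $(i,j)$ is good, any element of $X_i\cap T_j$ is light in $T_j$ or light in $X_i$. Alice can now detect the first kind and Bob the second, so $F_{ij}$ can be computed with two bits. Sampling $O(1/\eps^2)$ pairs publicly estimates the contribution of the good pairs to within $\eps/4$, with probability at least $0.95$.

The total cost is $O(\sqrt\gamma\log(1/\gamma)\,d/\eps+1/\eps^2)$, and $\sqrt\gamma\log(1/\gamma)=O(R^{-1/7})$.
\end{proof}

\subsection{Setting Aside Induced Matchings: Proof of Theorem~\ref{thm:ors}}
The idea of removing induced matchings greedily, and charging them to an ordered graph, follows \cite{BG}.

\begin{proof}
Lemma~\ref{lem:support} reduces the task to the $m$-set problem at a cost of $O(\sqrt\sigma\,d/\eps)$ bits. The parties maintain a graph $\Gamma$, initially $[m]\times[m]$, and a set $E$ of pairs, initially empty. They process the items in turn.

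For item $v$, let $A_v=\{i:v\in X_i\}$ and $B_v=\{j:v\in T_j\}$. Alice finds an inclusion-minimal $A\subseteq A_v$ that has the same neighborhood in $\Gamma$ as $A_v$. By minimality, each vertex of $A$ has a neighbor adjacent to no other vertex of $A$. These edges form an induced matching of size $|A|$ in $\Gamma$. There are two cases.
\begin{enumerate}
\item If $|A|\ge\lceil\sigma m\rceil$, Alice announces $\lceil\sigma m\rceil$ edges of this matching. They are moved from $\Gamma$ to $E$, and item $v$ is processed again.
\item Otherwise Alice sends $A$, using $O(\sigma\log(1/\sigma)\,m)$ bits. If $\Gamma$ has an edge in $A\times B_v$, Bob names one. That pair has $F_{ij}=0$. It is deleted from $\Gamma$, and item $v$ is processed again. If there is no such edge, then $\Gamma$ has no edge in $A_v\times B_v$, and the parties move on.
\end{enumerate}
Every repetition shrinks $\Gamma$. So there are at most $m^2$ repetitions, costing $O(m\log m)$ bits each. As $m=O(\eps^{-3/2})$, the whole process costs
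\[
O\big(d\sigma\log(1/\sigma)\,m+m^3\log m\big)=O\big(\sqrt\sigma\log(1/\sigma)\,d/\eps+\eps^{-5}\big).
\]

At the end, every pair in $\Gamma$ has $F_{ij}=1$ and every deleted pair has $F_{ij}=0$. Each matching in $E$ was induced in a graph that contained all the later ones. Hence $|E|\le\ors(m,\sigma)\,m^2$, and Lemma~\ref{lem:sparse} estimates the contribution of $E$.
\end{proof}

\section{Conclusion}
Interaction reduces the dependence of itemset frequency estimation on the accuracy from $\eps^{-2}$ to $\eps^{-1+o(1)}$, and no further. At high accuracy, debiased sampling is optimal up to a constant factor. At low accuracy it is not, and the possible saving is bounded on one side by Ruzsa--Szemer\'edi graphs and on the other by their ordered version.

We have not determined that saving exactly. For $k=d$ and $\eps\le1/10$ with $d\ge\eps^{-2}$, it lies between a power of $\log^*(1/\eps)$ and $2^{O(\sqrt{\log(1/\eps)})}$. For smaller $k$ at low accuracy, a further factor $\log(2d/k)$ separates our bounds. It would also be interesting to find the full tradeoff between the number of bits sent by the database and the number sent by the load. The sketches of \cite{LMTU} lie at one end of that tradeoff.

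\appendix
\section{Proofs of Facts \ref{fact:sum} and \ref{fact:disj}}\label{app:info}

\begin{proof}[Proof of Fact~\ref{fact:sum}]
The pairs are independent, so
\[
I(W_e;X_e\mid Y_e)=I(\Pi;X_e\mid X_{<e},Y_{\ge e})\le I(\Pi;X_e\mid X_{<e},Y).
\]
The inequality holds because $Y_{<e}$ is independent of $X_e$ given $(X_{<e},Y_{\ge e})$. By the chain rule, the right-hand sides sum to $I(\Pi;X\mid Y)$. The other term is symmetric.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:disj}]
Let $h$ be the Hellinger distance, $h^2(P,P')=1-\sum_w\sqrt{P(w)P'(w)}$. We use the following properties from \cite{BJKS}.
\begin{itemize}
\item $h$ is a metric, and total variation distance is at most $\sqrt2\,h$.
\item If a uniform bit selects between $P$ and $P'$, its mutual information with the resulting sample is at least $h^2(P,P')$.
\item The transcript laws $P_{xy}$ of a protocol on two bits satisfy $h(P_{00},P_{11})=h(P_{01},P_{10})$.
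\end{itemize}

Let the protocol have information cost $I$. The answer is a function of the inputs, so conditioning on it cannot increase the cost. The inputs are disjoint with probability $1/2$, and they then have law $\nu_0^b$. Hence the cost under $\nu_0^b$ is at most $2I$. Applying Fact~\ref{fact:sum} to the $b$ coordinates gives protocols $\pi_i$ on two bits, whose costs $I_i$ under $\nu_0$ sum to at most $2I$.

Fix $i$, and let $P_{xy}$ be the transcript laws of $\pi_i$. Then
\[
I_i\ge\tfrac23\big(h^2(P_{00},P_{10})+h^2(P_{00},P_{01})\big),
\]
so $\eta:=h(P_{00},P_{10})+h(P_{00},P_{01})\le\sqrt{3I_i}$. We have $h(P_{11},P_{00})=h(P_{01},P_{10})\le\eta$. Thus $P_{11}$ is within total variation distance $2\sqrt2\,\eta\le\sqrt{24I_i}$ of each of $P_{00}$, $P_{01}$ and $P_{10}$, and hence of their average.

Averaging over $i$ shows that the original transcripts on intersecting and on disjoint inputs are within total variation distance $\sqrt{48I/b}$. Error at most $1/4$ requires distance at least $1/2$. Therefore $I\ge b/192$.
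\end{proof}

\section{Proofs of Facts \ref{fact:shatter} and \ref{fact:rs}}\label{app:comb}

\begin{proof}[Proof of Fact~\ref{fact:shatter}]
Split the items into $k'$ groups, each indexed by $\bits^q$. Index the rows by $(t,j)\in[k']\times[q]$. Row $(t,j)$ contains all items outside group $t$, and those items of group $t$ whose $j$th bit is $1$. Let $T_s$ take the item $(s_{t,1},\dots,s_{t,q})$ from each group $t$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:rs}]
For $m<3$, take a single edge. Otherwise let $n=\lfloor m/3\rfloor$. By Behrend's theorem \cite{Behrend}, there is a set $A\subseteq[n]$ of size $n\cdot2^{-O(\sqrt{\log n})}$ with no nontrivial three-term arithmetic progression. For $z\in[n]$, let
\[
M_z=\{(z+a,\,z+2a):a\in A\}.
\]
An edge determines both $a$ and $z$, so these matchings are disjoint and have $n|A|$ edges in total. If $(z+a,z+2a')$ is an edge for some $a,a'\in A$, then $2a'-a\in A$, which forces $a=a'$. So each matching is induced.
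\end{proof}

\end{document}
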